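\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}

\title{Quantum subgroups of twisted algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
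\subjclass[2020]{16T20, 16T05, 20G42, 16W50}
\keywords{quantum subgroup, Hopf ideal, cocycle twist, quantum group at $q=-1$, compact quantum group}

\begin{document}

\begin{abstract}
We determine all quantum subgroups of a linear algebraic group in characteristic zero twisted by a $2$-cocycle on the character group of a diagonalizable subgroup. Each quantum subgroup generates, together with the support of the twist, the twist of an ordinary closed subgroup $K$. We prove that inside this twist it is cut out by a multiplicative family of central units, and that such families are given by actions of $K$ on twisted group algebras. The group may be disconnected or non-reductive, and the cocycle may have infinite order. As an application, we classify the quantum subgroups at $q=-1$ for every simply connected semisimple group, and the closed quantum subgroups of $\SU_{-1}(n)$ and $\mathrm{O}_n^{-1}$ for all $n$. For $\SU_{-1}(n)$, the answer was previously known for $n\leq3$.
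\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

Let $G$ be a linear algebraic group over an algebraically closed field $\kk$ of characteristic zero, let $T\subseteq G$ be a closed diagonalizable subgroup with character group $\Gamma$, and let $\sigma$ be a $2$-cocycle on $\Gamma$. Twisting the product of the coordinate algebra by $\sigma$ gives a Hopf algebra $\OO(G)^\sigma$ (Definition~\ref{def:Twist}), whose Hopf algebra quotients are called its \emph{quantum subgroups}. We classify them for every choice of $G$, $T$ and $\sigma$. By Lemma~\ref{lem:Nondeg} we may shrink $T$ until $\sigma$ is nondegenerate, and we assume this in the introduction. The commutator of $\sigma$ then gives an injective homomorphism $\Gamma\to T$, $a\mapsto t_a$.

A closed subgroup $K$ containing $T$ gives a quantum subgroup $\OO(K)^\sigma$, but there are others. For instance, $\OO_{-1}(\GL_2)$ is a twist of $\OO(\GL_2)$ along the group $T$ of diagonal sign matrices, and $\OO_{-1}(\SL_2)$ is its quotient by the relation $\det=1$. This relation is not homogeneous for the translation actions of $T$. Its homogeneous consequences only define the subgroup $K=\{\det=\pm1\}$. To recover $\OO_{-1}(\SL_2)$ from $\OO(K)^\sigma$, one must also record the degree of $\det$ and the unit of that degree which is set equal to $1$.

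We show that the general case has the same shape. An \emph{admissible triple} $(K,N,\theta)$ consists of a closed subgroup $K\supseteq T$, a subgroup $N\leq\Gamma$ such that $\{t_n\}_{n\in N}$ is normal in $K$, and a lift $\theta$ of the resulting action of $K$ on $N$ to the twisted group algebra $\kk_\sigma[N]$, extending the natural action of $T$ (Definition~\ref{def:Triple}). These data belong to the theory of ordinary algebraic groups. The matrix coefficients of $\theta$ give central units $u_n\in\OO(K)^\sigma$, and our main result, Theorem~\ref{thm:Main}, states that
\[
(K,N,\theta)\longmapsto \OO(K)^\sigma\big/\langle\,u_n-1\mid n\in N\,\rangle
\]
is a bijection from admissible triples onto quantum subgroups. It also describes the inclusions between them. For fixed $K$ and $N$, the possible actions, if any, form a torsor under a group of crossed homomorphisms (Proposition~\ref{prop:Torsor}). For connected $K$ they are families of characters (Corollary~\ref{cor:Central}). Proposition~\ref{prop:Compact} gives the version for compact groups, which covers the toral deformations of Rieffel~\cite{Rie93}.

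The method comes from the work of Calder\'on and Galindo on graded quasi-Hopf algebras~\cite{CG26}. They describe an inhomogeneous ideal by its homogeneous part, a subgroup of degrees, and a multiplicative family of homogeneous units. To produce the units, they choose an element of the ideal with minimal support, apply slices of the coproduct to it, and use the antipode to show that an ideal of components contains $1$; see~\cite[Prop.~5.15 and Thms.~5.16, 5.19]{CG26}. Their results require a cocentral grading, which for us would mean that $T$ is central and the twist has no effect. In our setting there are two different gradings, from left and right translation. The additional ingredient is Proposition~\ref{prop:Balanced}: the twist forces the two gradings to have the same homogeneous ideals. This suffices to adapt the support argument (Theorem~\ref{thm:Units}). The resulting units need not be group-like, and the way the coproduct mixes them is the action $\theta$.

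Our main application is to the problem of finding the quantum subgroups of the standard quantum groups, first studied by Podle\'s for $\SU_q(2)$~\cite{Pod95}. At roots of unity of odd order, M\"uller found the finite quantum subgroups in type $A$~\cite{Mul00}, and Andruskiewitsch and Garc\'ia found all quantum subgroups for simply connected simple groups, with the order prime to $3$ in type $G_2$~\cite{AG09}. These results exclude $q=-1$. At that value, Podle\'s treated $\SU_{-1}(2)$, Bichon and Natale the finite quantum subgroups of $\SL_{-1}(2)$~\cite{BN11}, Banica and Bichon $\mathrm{SO}_{-1}(3)$~\cite{BB09}, and Bichon and Yuncken $\SU_{-1}(3)$~\cite{BY14}. Bichon, Neshveyev and Yamashita obtained a full description for graded twists of compact groups by a group of prime order~\cite{BNY16}. As far as we know, the problem at $q=-1$ has remained open in higher rank, even for $\SU_{-1}(4)$. Corollary~\ref{cor:SLn} solves it for $\SL_{-1}(n)$ and $\SU_{-1}(n)$, and Theorem~\ref{thm:AllTypes} for semisimple groups of all types. As in~\cite{AG09,BY14}, the closed subgroups of the classical group enter the answer as parameters. We do not treat roots of unity of even order greater than $2$.

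For finite groups there are related categorical results. Admissible triples are then instances of the data by which Davydov describes commutative separable algebras in the center of $\operatorname{Rep}G$~\cite{Dav10}. Similar triples parametrize the fusion subcategories of an equivariantization~\cite{GJ25} and the quotients of the Drinfeld double of a finite group scheme~\cite{AG26}. Our arguments use neither finiteness nor semisimplicity.

Section~\ref{sec:Prelim} recalls twisted coordinate algebras. Section~\ref{sec:Grad} compares their two gradings and attaches a closed subgroup to each Hopf ideal. Section~\ref{sec:Class} constructs the central units and proves the classification. Section~\ref{sec:Form} describes the actions for a fixed pair $(K,N)$ and treats compact forms. Section~\ref{sec:Apps} contains the applications at $q=-1$.

\section{Preliminaries and notation}\label{sec:Prelim}

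This section fixes our conventions for twists and reduces the problem to nondegenerate cocycles. The field $\kk$ and the groups $G$, $T$ and $\Gamma$ are as in the introduction. We write $\Gamma$ additively and denote by $\zeta_a$ the basis element of $\kk[\Gamma]=\OO(T)$ corresponding to $a\in\Gamma$. Coproducts are written $\Delta(x)=x'\otimes x''$, with summation understood.

\subsection{Twisted coordinate algebras}

For $a,b\in\Gamma$, let $\OO(G)_{a,b}$ be the space of regular functions $x$ such that
\[
x(sgt)=a(s)\,x(g)\,b(t),\qquad s,t\in T,\ g\in G.
\]
These spaces grade $\OO(G)$ by $\Gamma\times\Gamma$. We call $a$ the \emph{left degree} and $b$ the \emph{right degree}. The coproduct maps $\OO(G)_{a,b}$ into $\bigoplus_c\OO(G)_{a,c}\otimes\OO(G)_{c,b}$. If $\pi\colon\OO(G)\to\kk[\Gamma]$ is restriction to $T$, then
\begin{equation}\label{eq:Degrees}
(\pi\otimes\id)\Delta(x)=\zeta_a\otimes x,\qquad
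(\id\otimes\pi)\Delta(x)=x\otimes\zeta_b,\qquad x\in\OO(G)_{a,b}.
\end{equation}
In particular $\pi(x)=\varepsilon(x)\zeta_a=\varepsilon(x)\zeta_b$. Since $\pi$ is surjective, each $\OO(G)_{a,a}$ contains an element of counit $1$.

\begin{definition}[Twisted coordinate algebra]\label{def:Twist}
Let $\sigma\colon\Gamma\times\Gamma\to\kk^\times$ be a normalized $2$-cocycle. We denote by $\OO(G)^\sigma$ the coalgebra $\OO(G)$ with the product
\begin{equation}\label{eq:Product}
x*y=\sigma(a,c)\,\sigma(b,d)^{-1}\,xy,\qquad x\in\OO(G)_{a,b},\ y\in\OO(G)_{c,d}.
\end{equation}
\end{definition}

This is a Hopf algebra~\cite{Doi93}. Its antipode, denoted by $S$ from now on, is the classical antipode multiplied by $\sigma(a,-a)\sigma(-b,b)^{-1}$ on $\OO(G)_{a,b}$. The map $\pi$ remains a morphism of Hopf algebras. Juxtaposition of functions always means the pointwise product.

We write $A=\OO(G)^\sigma$ and $A_{a,b}=\OO(G)_{a,b}$. The component of right degree $b$ is $A_b:=\bigoplus_aA_{a,b}$, and $P_b\colon A\to A_b$ is the projection. For $F\subseteq\Gamma$ we put $A_F:=\bigoplus_{b\in F}A_b$. The \emph{support} of $x\in A$ is the set of $b$ with $P_b(x)\neq0$. A subspace is \emph{left graded} or \emph{right graded} if it is homogeneous for the corresponding degree, and \emph{bigraded} if it is both. Ideals are two-sided.

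\subsection{Nondegenerate cocycles}

The \emph{commutator} $\beta(a,c):=\sigma(a,c)\sigma(c,a)^{-1}$ is an alternating bicharacter of $\Gamma$. Since $T=\Hom(\Gamma,\kk^\times)$, it defines a homomorphism
\[
\Gamma\to T,\quad a\mapsto t_a,\qquad\text{where } c(t_a)=\beta(a,c)\text{ for all }c\in\Gamma.
\]
We call $\sigma$ \emph{nondegenerate} if this homomorphism is injective.

\begin{lemma}\label{lem:Nondeg}
Let $T_0$ be the closure of $\{t_a\mid a\in\Gamma\}$. There are a nondegenerate cocycle $\sigma_0$ on the character group of $T_0$ and an isomorphism of Hopf algebras $\OO(G)^\sigma\to\OO(G)^{\sigma_0}$ which is a scalar on each $\OO(G)_{a,b}$ and fixes every character of $G$.
\end{lemma}

\begin{proof}
The characters trivial on $T_0$ form the radical $\Gamma_0$ of $\beta$. Hence $T_0$ has character group $\Gamma/\Gamma_0$, on which $\beta$ is nondegenerate. Write this group as a direct sum of cyclic groups with generators $e_i$. Let $\sigma_0$ be the bicharacter with $\sigma_0(e_i,e_j)=\beta(e_i,e_j)$ for $i>j$ and $\sigma_0(e_i,e_j)=1$ for $i\leq j$. Its commutator is $\beta$, so $\sigma/\sigma_0$ is a symmetric cocycle on $\Gamma$. As $\kk^\times$ is divisible, there is $\mu\colon\Gamma\to\kk^\times$ with
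\[
\sigma(a,c)=\sigma_0(a,c)\,\mu(a)\mu(c)\mu(a+c)^{-1}.
\]
Multiplication by $\mu(a)\mu(b)^{-1}$ on $\OO(G)_{a,b}$ is a coalgebra automorphism carrying the product for $\sigma$ to the product for $\sigma_0$. It fixes the characters of $G$, since their left and right degrees agree.
\end{proof}

Until the end of Section~\ref{sec:Form}, the cocycle $\sigma$ is nondegenerate. For $a\in\Gamma$, let $\lambda_a$ and $\rho_a$ be the translations $(\lambda_ay)(g)=y(t_ag)$ and $(\rho_ay)(g)=y(gt_a)$. They act on $A_{c,d}$ by the scalars $\beta(a,c)$ and $\beta(a,d)$. The characters $\beta(-,c)$ of $\Gamma$ are pairwise distinct. Hence a subspace is left graded exactly when it is stable under all $\lambda_a$, and right graded exactly when it is stable under all $\rho_a$.

\begin{lemma}\label{lem:Comm}
Let $x\in A_{a,b}$. Then:
\begin{enumerate}
\item $x*\rho_b(y)=\lambda_a(y)*x$ for all $y\in A$.
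\item $x$ is central in $A$ if and only if $t_ag=gt_b$ for every $g\in G$ with $x(g)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in A_{c,d}$, formula~\eqref{eq:Product} gives $x*y=\beta(a,c)\beta(b,d)^{-1}\,y*x$, which is (i). It also shows that $x*y-y*x$ is a nonzero scalar multiple of
\[
\bigl(\beta(a,c)-\beta(b,d)\bigr)xy=x\,(\lambda_ay-\rho_by).
\]
Thus $x$ is central if and only if $x(g)\bigl(y(t_ag)-y(gt_b)\bigr)=0$ for all $g$ and $y$. Regular functions separate points, so (ii) follows.
\end{proof}

\section{Gradings and homogeneous ideals}\label{sec:Grad}

We show that the two gradings of $A$ have the same homogeneous ideals, and deduce that the homogeneous part of a Hopf ideal defines a closed subgroup of $G$.

\subsection{Comparison of the two gradings}

The next argument is a form of the usual way of moving an $R$-matrix past a coproduct; compare~\cite{Rad93}.

\begin{proposition}\label{prop:Balanced}
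An ideal of $A$ is left graded if and only if it is right graded.
\end{proposition}

\begin{proof}
Fix $a\in\Gamma$ and $x\in A_{a,a}$ with $\varepsilon(x)=1$. Write $\Delta(x)=\sum_ix_i\otimes z_i$ with $x_i\in A_{a,c_i}$ and $z_i\in A_{c_i,a}$. Then $\sum_ix_i*S(z_i)=1=\sum_iS(x_i)*z_i$. For $y\in A$, Lemma~\ref{lem:Comm}(i) gives
\begin{align*}
\lambda_a(y)&=\sum_i\lambda_a(y)*x_i*S(z_i)=\sum_ix_i*\rho_{c_i}(y)*S(z_i),\\
\rho_a(y)&=\sum_iS(x_i)*z_i*\rho_a(y)=\sum_iS(x_i)*\lambda_{c_i}(y)*z_i.
\end{align*}
Hence an ideal stable under all $\rho_c$ is stable under all $\lambda_a$, and conversely.
\end{proof}

\begin{lemma}\label{lem:Bigraded}
The bigraded Hopf ideals of $A$ are the vanishing ideals $J_K$ of the closed subgroups $K$ with $T\subseteq K\subseteq G$, and $A/J_K=\OO(K)^\sigma$.
\end{lemma}

\begin{proof}
On homogeneous elements, the twisted product and antipode differ from the classical ones by nonzero scalars. A bigraded subspace is therefore a Hopf ideal of $A$ if and only if it is one of $\OO(G)$. In characteristic zero, the Hopf ideals of $\OO(G)$ are the vanishing ideals of closed subgroups, by Cartier's theorem. Finally, $J_K$ is bigraded if and only if $TKT=K$, that is, $T\subseteq K$.
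\end{proof}

\subsection{The closed subgroup of a Hopf ideal}

Let $I$ be a Hopf ideal of $A$, with quotient map $p\colon A\to B:=A/I$.

\begin{definition}[Core]\label{def:Core}
The \emph{core} of $I$ is $\bigoplus_{b\in\Gamma}(I\cap A_b)$. We call $I$ \emph{core-free} if its core is zero.
\end{definition}

\begin{proposition}\label{prop:Core}
Put $\varphi:=(p\otimes\pi)\Delta$ and $\psi:=(\pi\otimes p)\Delta$. Then:
\begin{enumerate}
\item The core of $I$ equals both $\ker\varphi$ and $\ker\psi$.
\item The core of $I$ is $J_K$ for a unique closed subgroup $K=K_I$ containing $T$, and $I/J_K$ is a core-free Hopf ideal of $\OO(K)^\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By~\eqref{eq:Degrees}, $\ker\varphi$ is the largest right graded subspace of $I$, which is the core. Likewise $\ker\psi$ is the largest left graded subspace of $I$. Both are ideals, as $\varphi$ and $\psi$ are algebra morphisms. By Proposition~\ref{prop:Balanced} both are bigraded, so each contains the other.

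(ii) Let $J$ be the core and let $\Delta^{(2)}\colon A\to A^{\otimes3}$ be the iterated coproduct. Coassociativity gives
\[
(\varphi\otimes\varphi)\Delta=(p\otimes\psi\otimes\pi)\Delta^{(2)},\qquad
(p\otimes\varphi\otimes\pi)\Delta^{(2)}=(\Delta_B\otimes\Delta_{\kk[\Gamma]})\,\varphi.
\]
The second map vanishes on $J$. By (i), the maps $p\otimes\psi\otimes\pi$ and $p\otimes\varphi\otimes\pi$ have the same kernel, so the first map also vanishes on $J$. Thus $\Delta(J)\subseteq\ker(\varphi\otimes\varphi)=J\otimes A+A\otimes J$. Moreover $\varepsilon(J)=0$, and $S(J)$ is a bigraded subspace of $I$, hence lies in $J$. So $J$ is a bigraded Hopf ideal, and Lemma~\ref{lem:Bigraded} applies. A right homogeneous element of $I/J$ lifts to a right homogeneous element of $I$, and is therefore zero.
\end{proof}

\section{General classification via admissible triples}\label{sec:Class}

Proposition~\ref{prop:Core} reduces the problem to core-free ideals. We first show that these are generated by relations with two homogeneous terms, and then translate the relations into group theory.

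\subsection{Reduction of supports}

Throughout this subsection, $I$ is a core-free Hopf ideal of $A$. Consider the coaction $\delta:=(p\otimes\id)\Delta\colon A\to B\otimes A$. Since $(p\otimes p)\Delta(I)=0$ and $\Delta(A_b)\subseteq A\otimes A_b$, we have
\begin{equation}\label{eq:Coaction}
\delta(I)\subseteq B\otimes I,\qquad \delta(A_b)\subseteq B\otimes A_b\quad(b\in\Gamma).
\end{equation}

\begin{lemma}\label{lem:Dichotomy}
Let $L$ be a nonzero right graded ideal of $A$ with $\delta(L)\subseteq B\otimes L$. Then $L=A$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:Balanced}, $L$ is left graded, so $(\pi\otimes\id)\Delta(L)\subseteq\kk[\Gamma]\otimes L$. Applying this to the second leg of $\delta(L)$ gives $(\varphi\otimes\id)\Delta(L)\subseteq B\otimes\kk[\Gamma]\otimes L$. The map $\varphi$ is injective by Proposition~\ref{prop:Core}(i). Hence $\Delta(L)\subseteq A\otimes L$. The identity $y=y'\varepsilon(y'')$ now shows that $\varepsilon(L)\neq0$. For $y\in L$ with $\varepsilon(y)=1$ we obtain $1=S(y')*y''\in L$.
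\end{proof}

\begin{lemma}\label{lem:Leading}
Let $F\subseteq\Gamma$ contain $0$. Suppose that $P_b(I\cap A_{b+F})\neq0$ for some $b\in\Gamma$. Then there is $\ell\in I\cap A_F$ with $P_0(\ell)=1$.
\end{lemma}

\begin{proof}
Put $L:=\bigoplus_{c\in\Gamma}P_c(I\cap A_{c+F})$, a nonzero right graded subspace. Let $y\in I\cap A_{c+F}$ and $x\in A_d$. Then $x*y$ and $y*x$ lie in $I\cap A_{c+d+F}$, and their components of degree $c+d$ are $x*P_c(y)$ and $P_c(y)*x$. Hence $L$ is an ideal. By~\eqref{eq:Coaction}, $\delta$ maps $I\cap A_{c+F}$ into $B\otimes(I\cap A_{c+F})$ and satisfies $\delta P_c=(\id\otimes P_c)\delta$. So $\delta(L)\subseteq B\otimes L$, and Lemma~\ref{lem:Dichotomy} gives $1\in L\cap A_0=P_0(I\cap A_F)$.
\end{proof}

Define
\[
N=N_I:=\{\,n\in\Gamma\mid \text{there is } u_n\in A_n \text{ with } u_n-1\in I\,\}.
\]
The element $u_n$ is unique because $I\cap A_n=0$, and $\varepsilon(u_n)=1$. The next theorem plays the role of~\cite[Thms.~5.16 and 5.19]{CG26}.

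\begin{theorem}\label{thm:Units}
Let $I$ be a core-free Hopf ideal of $A$. Then:
\begin{enumerate}
\item $N$ is a subgroup of $\Gamma$. The $u_n$ are central units, with $u_0=1$ and $u_n*u_{n'}=u_{n+n'}$.
\item The space $C:=\{x\in A\mid\delta(x)=1\otimes x\}$ has basis $(u_n)_{n\in N}$, and
\begin{equation}\label{eq:CoprodU}
\Delta(u_n)=\sum_{m\in N}u_m\otimes c_{m,n},
\end{equation}
where $c_{m,n}\in A_{m,n}$ and $u_n=\sum_{m\in N}c_{m,n}$.
\item $I=\sum_{n\in N}A*(u_n-1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Clearly $0\in N$ and $u_0=1$. For $n,n'\in N$, the product $u_n*u_{n'}$ lies in $A_{n+n'}$ and is congruent to $1$ modulo $I$. So $n+n'\in N$ and this product is $u_{n+n'}$. Let $0\neq n\in N$ and $F=\{0,-n\}$. The element $u_n-1$ lies in $I\cap A_{n+F}$ and has a nonzero component of degree $n$. Lemma~\ref{lem:Leading} gives $1-x\in I$ for some $x\in A_{-n}$, whence $-n\in N$. Finally, if $y\in A_b$, then $u_n*y-y*u_n\in I\cap A_{n+b}=0$.

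(ii) By~\eqref{eq:Coaction}, the space $C$ is right graded, and
\[
\delta(u_n)-1\otimes u_n=\delta(u_n-1)-1\otimes(u_n-1)\in B\otimes(I\cap A_n)=0.
\]
So $u_n\in C$. Conversely, let $0\neq x\in C\cap A_b$. Applying $\id\otimes\varepsilon$ to $\delta(x)=1\otimes x$ shows that $x-\varepsilon(x)1\in I$. As $I$ is core-free, $\varepsilon(x)\neq0$. Hence $b\in N$ and $x=\varepsilon(x)u_b$.

For $x\in C$ we have $(\delta\otimes\id)\Delta(x)=(\id\otimes\Delta)\delta(x)=1\otimes\Delta(x)$, so $\Delta(C)\subseteq C\otimes A$. This gives~\eqref{eq:CoprodU} for some $c_{m,n}\in A$. Since $\pi(u_m)=\zeta_m$, applying $\pi\otimes\id$ yields $(\pi\otimes\id)\Delta(u_n)=\sum_m\zeta_m\otimes c_{m,n}$. By~\eqref{eq:Degrees}, the $c_{m,n}$ are the left homogeneous components of $u_n$.

(iii) Let $I'\subseteq I$ be the right-hand side. Call a subset of $\Gamma$ \emph{separated} if its elements lie in distinct cosets of $N$. Any $x\in A_{b+n}$ with $n\in N$ is congruent modulo $I'$ to $x*u_{-n}\in A_b$. Hence every element of $I$ is congruent modulo $I'$ to an element with separated support. It suffices to show that $I$ has no nonzero element of this kind.

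Suppose that it has one, and choose one whose support is as small as possible. Write that support as $b+F$ with $0\in F$. The set $F$ is separated, so minimality gives $I\cap A_{F\setminus\{0\}}=0$. By Lemma~\ref{lem:Leading} there is $\ell\in I\cap A_F$ with $P_0(\ell)=1$. Using~\eqref{eq:Coaction} and $\delta(1)=1\otimes1$, we get
\[
\delta(\ell)-1\otimes\ell\in B\otimes\bigl(I\cap A_{F\setminus\{0\}}\bigr)=0.
\]
Thus $\ell\in C$, and by (ii) its support lies in $F\cap N=\{0\}$. So $\ell=1$, which contradicts $\varepsilon(I)=0$.
\end{proof}

\subsection{The classification theorem}

For $N\leq\Gamma$, let $\kk_\sigma[N]$ be the algebra with basis $(v_n)_{n\in N}$ and product $v_nv_{n'}=\sigma(n,n')v_{n+n'}$. Put $t_N:=\{t_n\mid n\in N\}$. An action is \emph{rational} if each vector lies in a finite-dimensional algebraic subrepresentation.

\begin{definition}[Admissible triple]\label{def:Triple}
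A triple $(K,N,\theta)$ is \emph{admissible} if:
\begin{enumerate}
\item $K$ is a closed subgroup of $G$ containing $T$;
\item $N$ is a subgroup of $\Gamma$ and $t_N$ is normal in $K$, so that $K$ acts on $N$ by the rule $t_{g\cdot n}=gt_ng^{-1}$;
\item $\theta$ is a rational action of $K$ on $\kk_\sigma[N]$ by algebra automorphisms such that
\[
\theta_g(v_n)\in\kk\,v_{g\cdot n}\quad(g\in K),\qquad \theta_t(v_n)=n(t)\,v_n\quad(t\in T).
\]
\end{enumerate}
\end{definition}

We pass between actions and units by means of the following computation.

\begin{lemma}\label{lem:Dictionary}
Let $K\supseteq T$ be a closed subgroup and let $N\leq\Gamma$. Let $\theta$ be a rational linear action of $K$ on $\kk_\sigma[N]$ with $\theta_t(v_n)=n(t)v_n$ for $t\in T$. Define $c_{m,n},u_n\in\OO(K)$ by
\begin{equation}\label{eq:Coeff}
\theta_g(v_n)=\sum_{m\in N}c_{m,n}(g)\,v_m,\qquad u_n=\sum_{m\in N}c_{m,n}.
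\end{equation}
Then $(K,N,\theta)$ is admissible if and only if the $u_n$ are central in $\OO(K)^\sigma$ and satisfy $u_n*u_{n'}=u_{n+n'}$.
\end{lemma}

\begin{proof}
The condition on $T$ gives $c_{m,n}\in\OO(K)_{m,n}$. Comparing components of left degree $r$, the identity $u_n*u_{n'}=u_{n+n'}$ becomes
\[
\sum_{m+m'=r}\sigma(m,m')\,c_{m,n}\,c_{m',n'}=\sigma(n,n')\,c_{r,n+n'}\qquad(r\in N).
\]
This says that $\theta_g(v_n)\theta_g(v_{n'})=\theta_g(v_nv_{n'})$ for all $g\in K$.

The center of an algebra graded by an abelian group is graded. So $u_n$ is central if and only if all the $c_{m,n}$ are. By Lemma~\ref{lem:Comm}(ii), applied to $K$, this means that $c_{m,n}(g)\neq0$ implies $t_m=gt_ng^{-1}$. Now $\theta_g(v_n)\neq0$ and $m\mapsto t_m$ is injective. Hence the implication holds for all $g,m,n$ exactly when $t_N$ is normal in $K$ and $\theta_g(v_n)\in\kk\,v_{g\cdot n}$ for all $g,n$.
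\end{proof}

\begin{proposition}\label{prop:Construct}
Let $(K,N,\theta)$ be admissible, put $A'=\OO(K)^\sigma$, and let $I'\subseteq A'$ be the ideal generated by the elements $u_n-1$, with $u_n$ as in~\eqref{eq:Coeff}. Then:
\begin{enumerate}
\item $I'$ is a Hopf ideal.
\item If $\Sigma\subseteq\Gamma$ is a set of representatives for $\Gamma/N$, then $A'=\bigoplus_{n\in N}A'_\Sigma*u_n$ and $A'=A'_\Sigma\oplus I'$.
\item $I'$ is core-free, $N_{I'}=N$, and the units attached to $I'$ are the $u_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The $c_{m,n}$ are matrix coefficients, so $\varepsilon(u_n)=1$ and~\eqref{eq:CoprodU} holds. Therefore
\[
\Delta(u_n-1)=\sum_m(u_m-1)\otimes c_{m,n}+1\otimes(u_n-1),
\]
and $I'$ is a coideal. The antipode axiom gives $1=\sum_mu_m*S(c_{m,n})$, and the right-hand side is congruent to $S(u_n)$ modulo $I'$. Hence $S(I')\subseteq I'$.

(ii) By Lemma~\ref{lem:Dictionary}, $u_n$ is a central unit of right degree $n$, so $A'_{b+n}=A'_b*u_n$. This is the first decomposition. The linear map $A'\to A'_\Sigma$ sending $x*u_n$ to $x$, for $x\in A'_\Sigma$, is a projection. It kills $I'$ because $u_m*(u_n-1)=u_{m+n}-u_m$. Its kernel is spanned by the elements $x*(u_n-1)$, and so equals $I'$.

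(iii) We may choose $\Sigma$ to contain any given degree, so (ii) shows that $I'$ is core-free. If $b\notin N$, we may choose $\Sigma$ to contain both $0$ and $b$. Then no element $x-1$ with $x\in A'_b$ lies in $I'$. Thus $N_{I'}=N$, and the last assertion follows from uniqueness of the units.
\end{proof}

We write $I(K,N,\theta)$ for the inverse image of $I'$ in $A$. In the other direction, let $I$ be any Hopf ideal of $A$ and put $K=K_I$. Theorem~\ref{thm:Units} applies to the core-free ideal $I/J_K$ of $\OO(K)^\sigma$. It gives a subgroup, still denoted $N_I$, and functions $c_{m,n}$ on $K$. We define $\theta^I$ from them by the first formula of~\eqref{eq:Coeff}.

\begin{theorem}\label{thm:Main}
Let $\sigma$ be nondegenerate. The maps
\[
I\longmapsto(K_I,N_I,\theta^I)\qquad\text{and}\qquad(K,N,\theta)\longmapsto I(K,N,\theta)
\]
are mutually inverse bijections between the Hopf ideals of $\OO(G)^\sigma$ and the admissible triples. Moreover, $I(K,N,\theta)\subseteq I(K',N',\theta')$ if and only if $K'\subseteq K$, $N\subseteq N'$, and $\theta'_g(v_n)=\theta_g(v_n)$ for all $g\in K'$ and $n\in N$.
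\end{theorem}

\begin{proof}
Let $I$ be a Hopf ideal. By~\eqref{eq:CoprodU}, the linear isomorphism $v_n\mapsto u_n$ identifies $\theta^I$ with the action of $K_I$ on $C$ by right translation. So $\theta^I$ is a rational action, and $T$ acts on $v_n$ through $n$. The triple is admissible by Theorem~\ref{thm:Units}(i) and Lemma~\ref{lem:Dictionary}. Theorem~\ref{thm:Units}(iii) gives $I=I(K_I,N_I,\theta^I)$.

Conversely, let $(K,N,\theta)$ be admissible. By Proposition~\ref{prop:Construct}, $I(K,N,\theta)$ is a Hopf ideal with core $J_K$, subgroup $N$ and units $u_n$. The left homogeneous components of these units are the matrix coefficients of $\theta$, so $\theta$ is recovered as well.

Suppose that $I(K,N,\theta)\subseteq I(K',N',\theta')$. Taking cores gives $K'\subseteq K$. For $n\in N$, the restriction of $u_n$ to $K'$ has right degree $n$ and is congruent to $1$ modulo the second ideal. Hence $n\in N'$ and $u'_n=u_n|_{K'}$. Taking left homogeneous components gives the condition on the actions. Conversely, the three conditions place the generators of the first ideal in the second.
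\end{proof}

\section{The cocycle form}\label{sec:Form}

We now describe the actions $\theta$ for a fixed pair $(K,N)$, and then identify the triples that correspond to compact quantum groups.

\subsection{Actions over a fixed pair}

Let $(K,N)$ satisfy conditions (i) and (ii) of Definition~\ref{def:Triple}. Denote by $Z(K,N)$ the group, under pointwise multiplication, of families $(z_n)_{n\in N}$ of regular functions $K\to\kk^\times$ such that
\[
z_{n+n'}=z_nz_{n'},\qquad z_n(gh)=z_{h\cdot n}(g)\,z_n(h),\qquad z_n|_T=1.
\]
These are the crossed homomorphisms $K\to\Hom(N,\kk^\times)$ that are trivial on $T$. The next statement is the analogue of~\cite[Thm.~6.9]{CG26}.

\begin{proposition}\label{prop:Torsor}
The set of Hopf ideals $I$ with $K_I=K$ and $N_I=N$ is either empty or a torsor under $Z(K,N)$.
\end{proposition}

\begin{proof}
An admissible action has the form $\theta_g(v_n)=u_n(g)\,v_{g\cdot n}$, with $u_n$ regular and nowhere zero. Fix one such action $\theta^0$. Any other is then given by $\theta_g(v_n)=z_n(g)\,\theta^0_g(v_n)$ for unique regular functions $z_n\colon K\to\kk^\times$. The three conditions defining $Z(K,N)$ say, respectively, that each $\theta_g$ is multiplicative, that $\theta_{gh}=\theta_g\theta_h$, and that $\theta$ agrees with $\theta^0$ on $T$. Now apply Theorem~\ref{thm:Main}.
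\end{proof}

\begin{corollary}\label{cor:Central}
If $(K,N,\theta)$ is admissible and $K$ is connected, then $t_N$ is central in $K$. Whenever $t_N$ is central in $K$, the quantum subgroups over $(K,N)$ are the quotients
\[
\OO(K)^\sigma\big/\langle\,\chi_n-1\mid n\in N\,\rangle,
\]
one for each homomorphism $n\mapsto\chi_n$ from $N$ to the character group of $K$ with $\chi_n|_T=n$.
\end{corollary}

\begin{proof}
Since $\theta$ is rational, each $n\in N$ has a finite orbit, so $t_n$ has a finite conjugacy class in $K$. If $K$ is connected, that class is a point. When $K$ acts trivially on $N$, Definition~\ref{def:Triple}(iii) says that $\theta_g(v_n)=\chi_n(g)v_n$ with $\chi$ as stated, and then $u_n=\chi_n$.
\end{proof}

The following criterion lets us pass from a twist to its quotients by characters.

\begin{lemma}\label{lem:Character}
Let $\chi$ be a character of $G$ and put $d=\chi|_T$. Then $\chi-1\in I(K,N,\theta)$ if and only if $d\in N$ and $\theta_g(v_d)=\chi(g)v_d$ for all $g\in K$.
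\end{lemma}

\begin{proof}
The function $\chi|_K$ has left and right degree $d$. By Proposition~\ref{prop:Construct}(iii), it is congruent to $1$ exactly when $d\in N$ and $u_d=\chi|_K$. This equality means that $c_{d,d}=\chi|_K$ and $c_{m,d}=0$ for $m\neq d$.
\end{proof}

\subsection{Compact forms}

Let $\kk=\mathbb C$, and let $G$ and $T$ be the complexifications of a compact Lie group $G_c$ and a closed abelian subgroup $T_c$. Let $x\mapsto\bar x$ be the involution of $\OO(G)$ given by complex conjugation of functions on $G_c$. If $\sigma$ takes values in the unit circle, then $A$ is a Hopf $*$-algebra with involution
\[
x^\dagger=\sigma(a,-a)^{-1}\sigma(b,-b)\,\bar x,\qquad x\in A_{a,b}.
\]
The closed quantum subgroups of the corresponding compact quantum group are given by the $\dagger$-stable Hopf ideals. In Lemma~\ref{lem:Nondeg} one may take $\mu$ with values in the unit circle, and the isomorphism then preserves $\dagger$. So it is still no restriction to assume that $\sigma$ is nondegenerate.

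\begin{proposition}\label{prop:Compact}
The ideal $I(K,N,\theta)$ is $\dagger$-stable if and only if:
\begin{enumerate}
\item $K$ is the complexification of a closed subgroup $K_c$ of $G_c$;
\item for $g\in K_c$ and $n\in N$, the coefficient of $v_{g\cdot n}$ in $\theta_g(v_n)$ has modulus $1$.
\end{enumerate}
Condition \textup{(ii)} is automatic if $N$ is finite.
\end{proposition}

\begin{proof}
The involution maps $A_{a,b}$ onto $A_{-a,-b}$, so the core of a $\dagger$-stable ideal is $\dagger$-stable. The bigraded ideal $J_K$ is $\dagger$-stable if and only if it is stable under $x\mapsto\bar x$, which is (i) by Tannaka--Krein duality for compact groups.

Assume (i). By uniqueness of the units, the ideal is $\dagger$-stable if and only if $u_n^\dagger=u_{-n}$ for all $n$, that is, $u_n^\dagger*u_n=1$. For homogeneous $x$ we have $x^\dagger*x=\bar xx$, since $\sigma(a,-a)=\sigma(-a,a)$. At each point of $K_c$, exactly one of the functions $c_{m,n}$, $m\in N$, is nonzero. Hence $u_n^\dagger*u_n$ restricts to $|u_n|^2$ on $K_c$. As $K_c$ is Zariski dense in $K$, the required identity is (ii).

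If $N$ has finite order $r$, then each $v_n^r$ is a scalar of modulus $1$. Applying $\theta_g$ to it gives $|u_n(g)|^r=1$.
\end{proof}

\section{Applications and examples}\label{sec:Apps}

We apply the classification to quantum groups at $q=-1$, first in type $A$ and then in general. In both cases we start from a cocycle on a maximal torus and pass to a finite subgroup by Lemma~\ref{lem:Nondeg}.

\subsection{The special linear and orthogonal groups}

Let $n\geq2$ and let $e_1,\dots,e_n$ be the standard characters of the diagonal torus of $\GL_n$. Consider the bicharacter with $\sigma(e_i,e_j)=-1$ for $i>j$ and $\sigma(e_i,e_j)=1$ for $i\leq j$. In $\OO(\GL_n)^\sigma$, two distinct matrix coordinates $x_{ij}$ anticommute if they share a row or a column, and commute otherwise. This Hopf algebra is $\OO_{-1}(\GL_n)$; see~\cite{AST91}. By~\eqref{eq:Product}, its quantum determinant is
\[
\sum_{w\in S_n}x_{1w(1)}*\dots*x_{nw(n)}=\det,
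\]
and $\OO_{-1}(\SL_n)$ is the quotient by $\det-1$.

The matrix $t_{e_i}$ is diagonal, with entry $1$ in position $i$ and $-1$ elsewhere. These matrices generate the group $T$ of all diagonal sign matrices if $n$ is even, and of those of determinant $1$ if $n$ is odd. We use this $T$, with the cocycle given by Lemma~\ref{lem:Nondeg}, and put $d:=\det|_T$. Then $t_d=(-1)^{n-1}$, and this element generates the group of scalar matrices in $T$.

\begin{corollary}\label{cor:SLn}
The quantum subgroups of $\SL_{-1}(n)$ correspond bijectively to the admissible triples $(K,N,\theta)$ for $\GL_n$ such that $d\in N$ and $\theta_g(v_d)=\det(g)v_d$ for all $g\in K$. Moreover:
\begin{enumerate}
\item There is exactly one such triple with $N=\langle d\rangle$ for each closed subgroup $K\supseteq T$ with $\det(K)=\det(T)$, and none for other $K$.
\item If $N\neq\langle d\rangle$, the weight spaces of $t_N$ decompose $\kk^n$ into at least two coordinate subspaces, which are permuted by $K$.
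\item The closed quantum subgroups of $\SU_{-1}(n)$ correspond to those triples in which $K$ is the complexification of a closed subgroup of $\mathrm U(n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:Main} and Lemma~\ref{lem:Character}. For (i), the order of $d$ is $2$ for even $n$ and $1$ for odd $n$. By Corollary~\ref{cor:Central}, the required action exists exactly when $d\mapsto\det|_K$ defines a homomorphism on $\langle d\rangle$, that is, when $\det(K)=\det(T)$. In (ii), the diagonal group $t_N$ is normal in $K$ and contains a non-scalar matrix. Part (iii) is Proposition~\ref{prop:Compact}, as $N$ is finite.
\end{proof}

The same $T$ and $\sigma$ twist the orthogonal group into $\mathrm O_n^{-1}$, the quantum symmetry group of the $n$-dimensional hypercube~\cite{BBC07}. By Proposition~\ref{prop:Compact}, its closed quantum subgroups correspond to the admissible triples in which $K$ is the complexification of a closed subgroup of $\mathrm O(n)$.

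\begin{example}\label{ex:Three}
Let $n=3$, so that $|T|=4$ and $d=0$. If $N=0$, the quantum subgroup is the twist of a subgroup $K\subseteq\SL_3$. If $|N|=2$, then $K$ preserves a coordinate plane and the complementary axis, and the quantum subgroup embeds in $\GL_{-1}(2)$. If $|N|=4$, then $K$ consists of monomial matrices. Two distinct coordinates in the same row or column then have product zero, so the quotient is commutative. This recovers the alternative proved for $\SU_{-1}(3)$ in~\cite{BY14}.
\end{example}

\begin{example}\label{ex:Wreath}
In higher rank, noncommutative quotients occur with $t_N$ not central. Let $n=2r$ with $r\geq2$. Let $K$ be the group of block monomial matrices whose nonzero blocks have size $2$ and determinant $\pm1$. Let $N$ be generated by the characters $d_j=e_{2j-1}+e_{2j}$ of $T$. The matrix $t_{d_j}$ is $-1$ on the $j$-th block and $1$ elsewhere. For even $n$ the bicharacter $\sigma$ itself descends to the character group of $T$, and $\kk_\sigma[N]$ is presented by commuting generators $v_{d_j}$ with $v_{d_j}^2=-1$. If $g\in K$ maps block $j$ to block $w(j)$ by the matrix $g_j$, put
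\[
\theta_g(v_{d_j})=\det(g_j)\,v_{d_{w(j)}}.
\]
This triple is admissible, and $\theta_g(v_d)=\det(g)v_d$ because a permutation of blocks of size $2$ is even. The resulting quotient of $\OO_{-1}(\SL_n)$ is noncommutative. Indeed, $x_{11}*x_{12}=-x_{12}*x_{11}$ is homogeneous and nonzero on $K$, so it survives by Proposition~\ref{prop:Construct}(iii).
\end{example}

\subsection{Semisimple groups of arbitrary type}

Let $G$ be simply connected and semisimple, with simple roots $\alpha_i$, root lattice $R$ and weight lattice $P$. Put $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$, let $d_i$ be the usual integers making $(d_ia_{ij})$ symmetric, and set $q_i=(-1)^{d_i}$. The quantum integers are $[m]_i=q_i^{m-1}m$, which are invertible for $m\neq0$.

Let $\mathcal C_P$ be the category of finite-dimensional $P$-graded vector spaces with operators $E_i$ and $F_i$ of degrees $\alpha_i$ and $-\alpha_i$, subject to the following relations. On weight $\lambda$ one has $[E_i,F_j]=\delta_{ij}[\langle\lambda,\alpha_i^\vee\rangle]_i$. For $i\neq j$ one has
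\[
\sum_{r+s=1-a_{ij}}\frac{(-1)^r}{[r]_i!\,[s]_i!}\,E_i^rE_jE_i^s=0,
\]
and likewise for the $F_i$. On a tensor product the operators are $E_i\otimes1+\kappa_i\otimes E_i$ and $F_i\otimes\kappa_i+1\otimes F_i$, where $\kappa_i=\kappa_i^{-1}$ acts on weight $\lambda$ by $q_i^{\langle\lambda,\alpha_i^\vee\rangle}$. By definition, $\OO_{-1}(G)$ is the Hopf algebra of matrix coefficients of $\mathcal C_P$.

Choose a connected reductive group $\widetilde G$ with derived group $G$ and connected center. For example, take the product of $G$ and a maximal torus of $G$, modulo the antidiagonal copy of the center of $G$. Let $X$ be the character lattice of a maximal torus of $\widetilde G$. Then $X=R\oplus X'$ for some sublattice $X'$, and the kernel $X_0$ of the surjection $X\to P$ is the character group of $\widetilde G$. Since $(d_ia_{ij})$ is symmetric with even diagonal, there is an alternating bicharacter $\beta\colon X\times X\to\{\pm1\}$, trivial on $X'\times X'$, with
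\[
\beta(\lambda,\alpha_i)=q_i^{\langle\lambda,\alpha_i^\vee\rangle},\qquad\lambda\in X.
\]
Let $\sigma\colon X\times X\to\{\pm1\}$ be a bicharacter with commutator $\beta$.

The next proposition is essentially known; compare~\cite[\S33.2]{Lus93} and~\cite{NY15}. We give the proof in the form that we need.

\begin{proposition}\label{prop:MinusOne}
There is an isomorphism of Hopf algebras
\[
\OO_{-1}(G)\cong\OO(\widetilde G)^\sigma\big/\langle\,\chi-1\mid\chi\in X_0\,\rangle.
\]
\end{proposition}

\begin{proof}
Define $\mathcal C_X$ like $\mathcal C_P$, using $X$-gradings. A finite-dimensional $\widetilde G$-module is an $X$-graded space with operators $\mathsf e_i,\mathsf f_i$ satisfying the Chevalley--Serre relations. On weight $\lambda$, make the invertible substitution
\[
E_i=\sigma(\alpha_i,\lambda)\,\mathsf e_i,\qquad
F_i=q_i\,\sigma(\alpha_i,\alpha_i)\,\sigma(\lambda,\alpha_i)\,\mathsf f_i.
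\]
Then $[E_i,F_j]=\pm[\mathsf e_i,\mathsf f_j]$ on each weight space, and for $i=j$ the sign is $q_i\beta(\lambda,\alpha_i)$. So the commutator relations correspond. Let $m=1-a_{ij}$ and $r+s=m$. On a given weight space, and up to a sign independent of $r$, we have
\[
E_i^rE_jE_i^s=\beta(\alpha_j,\alpha_i)^r\,\mathsf e_i^r\mathsf e_j\mathsf e_i^s=q_i^{r(m-1)}\,\mathsf e_i^r\mathsf e_j\mathsf e_i^s,
\qquad [r]_i!\,[s]_i!=q_i^{rs}\,r!\,s!.
\]
The same formulas hold for the $F_i$. Since $rs\equiv r(m-1)\pmod 2$, the Serre relations correspond as well.

By~\eqref{eq:Product}, in a tensor product of $\OO(\widetilde G)^\sigma$-comodules the operator $\mathsf e_i$ acts on $V_\lambda\otimes W_\mu$ as $\sigma(\alpha_i,\mu)\,\mathsf e_i\otimes1+\sigma(\lambda,\alpha_i)\,1\otimes\mathsf e_i$, and $\mathsf f_i$ acts by the same formula. Substitution gives the tensor product rules of $\mathcal C_X$. Hence $\OO(\widetilde G)^\sigma$ is the Hopf algebra of matrix coefficients of $\mathcal C_X$.

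The map $X\to P$ gives a tensor functor $\mathcal C_X\to\mathcal C_P$, and so a morphism of Hopf algebras $\OO(\widetilde G)^\sigma\to\OO_{-1}(G)$. It sends each $\chi\in X_0$ to $1$. Both categories are direct sums of subcategories indexed by the cosets of $R$, and $X\to P$ is injective on each coset. Thus the summand of $\OO(\widetilde G)^\sigma$ indexed by $c\in X/R$ maps isomorphically onto the summand of $\OO_{-1}(G)$ indexed by the image of $c$. The group $X_0$ acts simply transitively on the fibers of $X/R\to P/R$, and multiplication by $\chi$ identifies the summands for $c$ and $c+\chi$. So the morphism is surjective and its kernel is generated by the elements $\chi-1$.
\end{proof}

The elements $t_\lambda$, for $\lambda\in X$, form a finite elementary abelian $2$-subgroup $T$ of $\widetilde G$. We give its character group the cocycle of Lemma~\ref{lem:Nondeg}.

\begin{theorem}\label{thm:AllTypes}
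Let $G$ be simply connected and semisimple. The Hopf ideals of $\OO_{-1}(G)$ correspond bijectively to the admissible triples $(K,N,\theta)$ for $\widetilde G$ such that
\[
\chi|_T\in N\qquad\text{and}\qquad\theta_g(v_{\chi|_T})=\chi(g)\,v_{\chi|_T}
\]
for all $\chi\in X_0$ and $g\in K$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:MinusOne}, we must list the Hopf ideals of $\OO(\widetilde G)^\sigma$ containing all $\chi-1$. The isomorphism of Lemma~\ref{lem:Nondeg} fixes these elements. Now apply Theorem~\ref{thm:Main} and Lemma~\ref{lem:Character}.
\end{proof}

\begin{corollary}\label{cor:Finite}
The quotient of $\OO_{-1}(G)$ attached to $(K,N,\theta)$ is finite-dimensional if and only if $K$ is finite. In that case it has dimension $|K|/|N|$ and is a group-theoretical semisimple Hopf algebra.
\end{corollary}

\begin{proof}
The group $N$ is finite, so Proposition~\ref{prop:Construct}(ii) gives the criterion and the dimension. Let $K$ be finite. In characteristic zero, a finite-dimensional Hopf algebra is semisimple if and only if it is cosemisimple~\cite{LR88}. The coalgebra $\OO(K)^\sigma$ is cosemisimple, so this Hopf algebra and its quotient $B$ have both properties. Corestriction gives a surjective tensor functor from $\operatorname{Rep}K$ onto the category of finite-dimensional $B$-comodules. A fusion category that receives a surjective tensor functor from a group-theoretical one is group-theoretical~\cite[Prop.~8.44]{ENO05}.
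\end{proof}

\end{document}
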